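\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sig}{{\mathbf s}}
\newcommand{\Spec}{{\rm Spec}\,}
\numberwithin{equation}{section}

\begin{document}
\title{$F$-thresholds and the limit $F$-signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper is about the Frobenius invariants of a singularity in
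characteristic $0$, as it is reduced modulo larger and larger primes.

We begin with two questions. First, let $R$ be the local ring of a klt
singularity defined over $\Q$, and let $\sig(R_p)$ be the $F$-signature of
its reduction modulo $p$. Then
\begin{equation}\label{q1}
\mbox{does}\quad \lim_{p\to\infty}\sig(R_p)\quad\mbox{exist?}
\end{equation}
Second, let $(R,\m)$ be a standard graded $\Q$-algebra and $I$ a homogeneous
ideal of finite colength. The $F$-threshold $c^{I_p}(\m_p)$ is the rate of
growth, in $q=p^e$, of the top nonzero degree of $R_p/I_p^{[q]}$. Then
\begin{equation}\label{q2}
\mbox{does}\quad \lim_{p\to\infty}c^{I_p}(\m_p)\quad\mbox{exist?}
\end{equation}

The limit (\ref{q1}) has been computed for special rings (see [C] and [Ly]
for recent examples), but in general one has to work with lower and upper
limits, as in [LP] and [C]. The limit (\ref{q2}) was studied for
two dimensional domains by Trivedi and Watanabe [TW], by means of
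Harder--Narasimhan filtrations. In higher dimension, convergence of
$F$-thresholds is known for regular rings [MTW] and, for a tight closure
variant, for parameter ideals [RS].

The second question looks much weaker than the first. It asks only where a
graded module ends, whereas the first asks for the leading term of a length.
We show that a positive answer to (\ref{q2}), over arbitrary fields of
characteristic $0$, gives a positive answer to (\ref{q1}). More precisely,
we prove (Theorem~\ref{main}) that the following statements about reduction
mod~$p$, each taken in all dimensions, are {\it equivalent}:
\begin{enumerate}
\item $F$-thresholds $c^I(\m)$ converge for graded hypersurface rings;
\item they converge for all standard graded rings;
\item Hilbert--Kunz density functions converge for all standard graded domains;
\item Hilbert--Kunz multiplicities converge for all local rings at closed
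points, graded or not.
\end{enumerate}
Each of them implies that the limit $F$-signature of every klt singularity
exists. We do not prove that these four statements hold. Thus the paper
reduces (\ref{q1}) to (\ref{q2}), and falls short of settling either.

The reduction rests on an unconditional formula in characteristic $p$.
In [TW] the threshold is read off from the density function, under suitable
hypotheses, as the end of its support. We go the other way, and recover the
whole function from thresholds. Let $R$ be an integral hypersurface ring,
written in generic coordinates. We adjoin $N$-th roots of the coordinates,
and ask how many monomials in these roots must be added to $I$ to bring the
threshold below a given level. Suitably counted, this number gives the
density function at that level, with an error $O(1/N)$ which is
{\it independent of $p$} (Proposition~\ref{formula}). For fixed $N$ only
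finitely many ideals are involved, and all of them are defined in
characteristic $0$. This allows two different primes to be compared
(Proposition~\ref{transfer}).

The description of Hilbert--Kunz multiplicities as volumes of sets of initial
exponents is due to Hern\'andez and Jeffries [HJ]. Those sets depend on $p$;
the new point here is that thresholds of a fixed list of ideals determine
their volumes. For the converse (Proposition~\ref{converse}) we use an
elementary form of Bernstein's inequality for divided power differential
operators (Lemma~\ref{bernstein}; compare [B]).

\section{The density function in terms of $F$-thresholds}

In this section $K$ is a field of characteristic $p>0$, and $q$ runs over the
powers of $p$. The letter $\dim$, applied to a vector space, is its dimension
over $K$. None of the invariants in Definition~\ref{d1} changes when $K$ is
enlarged.

\begin{defn}\label{d1}
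\begin{enumerate}
\item Let $R$ be the local ring of a $K$-scheme of finite type at a rational
point, of dimension $n$, and $I$ an ideal of finite colength. The
{\em Hilbert--Kunz multiplicity} of $I$ is
$$e_{HK}(I)=\lim_{q}\ q^{-n}\dim R/I^{[q]}.$$
The limit exists by [M].
\item Let $(R,\m)$ be a standard graded $K$-algebra and $I\subseteq\m$ a
homogeneous ideal of finite colength. If $\nu(q)$ is the top nonzero degree of
$R/I^{[q]}$, then the {\em $F$-threshold} is
$$c^I(\m)=\lim_q\ \nu(q)/q.$$
The limit exists by [DNP].
\item If moreover $R$ has dimension $n+1\geq 2$, then the
{\em Hilbert--Kunz density function} is
$$f_{R,I}(t)=\lim_q\ q^{-n}\dim (R/I^{[q]})_{\lfloor tq\rfloor},\qquad t\geq 0.$$
By [Tr], the convergence is uniform and $f_{R,I}$ is continuous.
\end{enumerate}
\end{defn}

\begin{remark}\label{r1}
(1) The function $f_{R,I}$ is defined for every homogeneous ideal
$I\subseteq \m$, with locally uniform convergence, because $I^{[q]}$ and
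$(I+\m^a)^{[q]}$ agree in degrees less than $aq$.

(2) If $\m$ has $r$ generators, then $\m^{(m+r)q'}\subseteq(\m^m)^{[q']}$.
Hence a single inclusion $\m^m\subseteq I^{[q]}$ gives $c^I(\m)\leq (m+r)/q$.
\end{remark}

\begin{notation}\label{n1}
Let $n\geq 1$ and
$$R=K[x_0,\ldots,x_n,z]/(h),$$
where $h$ is homogeneous of degree $D\geq 1$ and monic in $z$. Thus $R$ is
free over $K[x_0,\ldots,x_n]$, with basis $1,z,\ldots,z^{D-1}$. Let
$I\subseteq\m$ be generated by $\mu$ homogeneous elements, and write
$f=f_{R,I}$. For $N\geq 1$ let
$$S=K[y_0,\ldots,y_n,w]/(h(y_0^N,\ldots,y_n^N,w^N)),$$
with its standard grading and graded maximal ideal $\n$. We embed $R$ in $S$ by
$x_i=y_i^N$ and $z=w^N$. Then $R_m\subseteq S_{Nm}$, and $S$ is free over $R$ on
the monomials in $y_0,\ldots,y_n,w$ with all exponents less than $N$.

For vectors, $|\alpha|$ is the sum of the entries, while inequalities and
roundings are taken entry by entry. Put $\kappa=(n+2)^2$. For an integer
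$T\geq\kappa$ and a set
$$B\subseteq\{\beta\in\N^{n+1}\mid |\beta|=T-n-2\}$$
we define
\begin{align*}
I_B&=IS+(y^\beta\mid\beta\in B)+\n^{T+1},\\
B^+&=\{\gamma\in\N^{n+1}\mid |\gamma|=T,\ \gamma\geq\beta
\mbox{ for some }\beta\in B\}.
\end{align*}
The summand $\n^{T+1}$ only serves to give $I_B$ finite colength.
\end{notation}

\begin{lemma}\label{lip}
We have $f(0)=0$, and on $[0,t_0]$ the function $f$ is Lipschitz with constant
$(\mu+1)Dt_0^{n-1}$.
\end{lemma}
\begin{proof}
The first assertion is clear. Put $J=I^{[q]}$. Since $x_0$ is a nonzerodivisor
on $R$, and hence on $J$,
$$\dim(R/J)_m-\dim(R/J)_{m-1}=\dim(R/x_0R)_m-\dim(J/x_0J)_m.$$
Each graded piece of $R/x_0R$ of degree at most $m$ has dimension at most
$D(m+1)^{n-1}$, and $J/x_0J$ has $\mu$ homogeneous generators over this ring.
So the right side has absolute value at most $(\mu+1)D(m+1)^{n-1}$. Now sum
over $m$, divide by $q^n$ and pass to the limit.
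\end{proof}

\begin{lemma}\label{upper}
If $c^{I_B}(\n)<T$, then $f(T/N)\leq D|B^+|/N^n$.
\end{lemma}
\begin{proof}
Let $m=\lfloor Tq/N\rfloor$. For large $q$ the hypothesis gives
$R_m\subseteq I_B^{[q]}$. As $Nm<(T+1)q$, the summand $\n^{T+1}$ plays no role
in this degree, and
$$R_m\subseteq I^{[q]}S+(y^{q\beta}\mid\beta\in B).$$
Let $S\to R$ be the $R$-linear projection onto the basis element $1$. It maps
$y^{q\beta}S$ into $x^{\lceil q\beta/N\rceil}R$. Therefore $(R/I^{[q]})_m$ is
spanned by the monomials $x^\alpha z^j$ with
$$0\leq j<D,\qquad |\alpha|=m-j,\qquad N\alpha\geq q\beta
\ \mbox{ for some }\beta\in B.$$
To such an $\alpha$ attach the vector $\gamma$ given by
$\gamma_i=\lfloor N\alpha_i/q\rfloor$ for $i\geq 1$ and
$\gamma_0=T-\gamma_1-\cdots-\gamma_n$. Since $N|\alpha|/q\leq T$, we have
$\gamma_0\geq N\alpha_0/q$. Hence $\gamma\geq\beta$, so $\gamma\in B^+$.

When $\gamma$ and $j$ are fixed, $\alpha$ is determined by
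$\alpha_1,\ldots,\alpha_n$, and each of these takes at most $q/N+1$ values. Thus
$$\dim(R/I^{[q]})_m\leq D\,|B^+|\,(q/N+1)^n,$$
and the assertion follows on letting $q\to\infty$.
\end{proof}

The next lemma is the main step. It says that this bound is nearly attained,
by a set $B$ whose threshold stays at a definite distance from $T$.

\begin{lemma}\label{lower}
Assume that ${\bar R}=R/(x_1,\ldots,x_n)$ is a domain. Then for every $N\geq 1$
and $T\geq\kappa$ there is a set $B$ such that $c^{I_B}(\n)\leq T-1$ and
$$\frac{D|B^+|}{N^n}\leq f\left(\frac{T-\kappa}{N}\right)
+\frac{(n+1)\kappa D(T+1)^{n-1}}{N^n}.$$
\end{lemma}
\begin{proof}
Write $\alpha\in\N^{n+1}$ as $(\alpha_0,\alpha')$, with $\alpha'\in\N^n$, and give
$\N^n$ the degree-lexicographic order $\succeq$. Let $R^{\succeq\alpha'}$
(respectively $R^{\succ\alpha'}$) be the ideal of $R$ generated by the monomials
in $x_1,\ldots,x_n$ whose exponent is $\succeq\alpha'$ (respectively
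$\succ\alpha'$). As $R$ is free over $K[x_1,\ldots,x_n]$, multiplication by the
monomial with exponent $\alpha'$ identifies ${\bar R}$ with
$R^{\succeq\alpha'}/R^{\succ\alpha'}$.

For a homogeneous ideal $J\subseteq R$, let $J_{\alpha'}\subseteq{\bar R}$ be the
image of $J\cap R^{\succeq\alpha'}$. It is a homogeneous ideal, it increases when
an entry of $\alpha'$ increases, and
\begin{equation}\label{e1}
\dim(R/J)_m=\sum_{|\alpha|=m}\dim({\bar R}/J_{\alpha'})_{\alpha_0}.
\end{equation}
Put
$$\Gamma(J)=\{\alpha\in\N^{n+1}\mid (J_{\alpha'})_{\alpha_0}\neq 0\}.$$
Since $x_0$ is a nonzerodivisor on ${\bar R}$, this set is stable under adding
elements of $\N^{n+1}$. It contains $\alpha$ whenever $x^\alpha\in J$.

For $\alpha\in\N^{n+1}$ let $\alpha^*=(\max\{\alpha_0-D+1,0\},\alpha')$. Then
\begin{equation}\label{e2}
\alpha^*\in\Gamma(J)\quad\Longrightarrow\quad
({\bar R}/J_{\alpha'})_{\alpha_0}=0.
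\end{equation}
Indeed, take $0\neq u\in J_{\alpha'}$ of degree $\alpha^*_0$. If $\alpha^*_0=0$,
then $u$ is a unit. Otherwise $u{\bar R}_{D-1}\subseteq{\bar R}_{\alpha_0}$. Both
spaces have dimension $D$, because ${\bar R}$ is a domain and
$\dim{\bar R}_j=\min\{j+1,D\}$. This gives (\ref{e2}).

Now define
$$B(q)=\{\beta\in\N^{n+1}\mid |\beta|=T-n-2,\
\lceil q\beta/N\rceil\notin\Gamma(I^{[q]})\}.$$
There are only finitely many possibilities for this set. Choose $B$ which equals
$B(q)$ for infinitely many $q$, and consider only these $q$ from now on.

\vspace{5pt}
\noindent{\bf Claim}. Let $J=I^{[q]}+(x^{\lceil q\beta/N\rceil}\mid\beta\in B)$ and
$m=\lceil (T-1)q/N\rceil+D$. Then $R_m\subseteq J$.

\noindent{\underline{Proof of the claim}}. Let $|\alpha|=m$. By (\ref{e1}) and
(\ref{e2}) we need only show that $\alpha^*\in\Gamma(J)$. We have
$N|\alpha^*|/q\geq T-1$, so the $n+1$ entries of $\lfloor N\alpha^*/q\rfloor$ add
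up to at least $T-n-2$. Choose $\beta\in\N^{n+1}$ with
$\beta\leq\lfloor N\alpha^*/q\rfloor$ and $|\beta|=T-n-2$. Then
$\lceil q\beta/N\rceil\leq\alpha^*$. If $\beta\notin B$, the vector
$\lceil q\beta/N\rceil$ lies in $\Gamma(I^{[q]})\subseteq\Gamma(J)$. If $\beta\in B$,
it is the exponent of a monomial in $J$. In both cases $\alpha^*\in\Gamma(J)$, as
required.
\vspace{5pt}

We have $JS\subseteq I_B^{[q]}$, and $S$ is generated over $R$ in degrees less than
$(n+2)N$. By the claim, $S/I_B^{[q]}$ vanishes in degrees at least
$N(m+n+2)=(T-1)q+O(1)$. Hence $c^{I_B}(\n)\leq T-1$.

It remains to count $B^+$. Call $\gamma\in B^+$ {\em inner} if all its entries are
at least $\kappa$. At most $(n+1)\kappa(T+1)^{n-1}$ elements of $B^+$ are not inner.
Let $m'=\lfloor (T-\kappa)q/N\rfloor$. For an inner $\gamma$, consider the integer
vectors $\alpha$ with $|\alpha|=m'$ and
$$(\gamma_i-n-3)\frac{q}{N}\leq\alpha_i<(\gamma_i-n-2)\frac{q}{N},
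\qquad 1\leq i\leq n.$$
There are at least $\lfloor q/N\rfloor^n$ of them, and different $\gamma$ give
disjoint sets. For such an $\alpha$, adding these inequalities gives
$$(\gamma_0-\kappa+n(n+2))\frac{q}{N}-1<\alpha_0\leq(\gamma_0-n-4)\frac{q}{N}.$$
In particular $\alpha\in\N^{n+1}$ and $\alpha_0\geq D$, for large $q$.

Choose $\beta\in B$ with $\beta\leq\gamma$. Then $\beta_i\geq\gamma_i-n-2$ for all
$i$, so $\alpha\leq q\beta/N$. As $\lceil q\beta/N\rceil\notin\Gamma(I^{[q]})$, we
get $\alpha\notin\Gamma(I^{[q]})$. So $\alpha$ contributes
$\dim{\bar R}_{\alpha_0}=D$ to the sum (\ref{e1}) for the ideal $I^{[q]}$. Therefore
$$D\cdot|\{\mbox{inner }\gamma\}|\cdot\lfloor q/N\rfloor^n
\leq\dim(R/I^{[q]})_{m'}.$$
Dividing by $q^n$ and letting $q\to\infty$ completes the proof.
\end{proof}

\begin{proposition}\label{formula}
Assume that $R/(x_1,\ldots,x_n)$ is a domain. Let $t_0>0$ and
$C=(\mu+n+2)\kappa D(t_0+1)^{n-1}$. Then, for $\kappa\leq T\leq Nt_0$,
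$$f\left(\frac{T}{N}\right)\leq
\frac{D}{N^n}\min\{|B^+| : c^{I_B}(\n)<T\}
\leq f\left(\frac{T}{N}\right)+\frac{C}{N}.$$
The same holds with the condition $c^{I_B}(\n)\leq T-1$ in place of
$c^{I_B}(\n)<T$.
\end{proposition}
\begin{proof}
For either condition, the first inequality follows from Lemma~\ref{upper}, and
the second from Lemmas~\ref{lower} and \ref{lip}.
\end{proof}

To pass from multiplicities back to thresholds we need the following. It shows
that one nonzero element in a given degree forces many nonzero elements in nearby
degrees, after the ring has been thickened.

\begin{lemma}\label{bernstein}
Let $P=K[x_1,\ldots,x_r]$, let $I\subseteq P$ be a homogeneous ideal, and let
$h_1,\ldots,h_c\in P$ be homogeneous. Suppose that
$P/(I^{[q]}+(h_1,\ldots,h_c))$ is nonzero in degree $\nu$. Then, for
$1\leq l\leq q$,
$$\dim\left(P/(I^{[q]}+(h_1^{rl},\ldots,h_c^{rl}))\right)_{\geq\nu-rl}\ \geq\ l^r.$$
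\end{lemma}
\begin{proof}
Choose a nonzero linear form $\varphi:P\to K$ which vanishes on
$I^{[q]}+(h_1,\ldots,h_c)$ and in all degrees other than $\nu$. Let $x^a$ be the
lexicographically largest monomial on which $\varphi$ is nonzero. Let
$\partial_i^{(j)}$ be the divided power derivative, so that
$\partial_i^{(j)}x_i^b=\binom{b}{j}x_i^{b-j}$. For
$j\in\{0,\ldots,l-1\}^r$ put
$$\delta_j=\prod_{a_i\geq l}x_i^{j_i}\ \prod_{a_i<l}x_i^{a_i}\partial_i^{(j_i)}.$$
Define $b(j)\in\N^r$ by $b(j)_i=a_i-j_i$ if $a_i\geq l$, and $b(j)_i=j_i$ if
$a_i<l$. The operator $\delta_j$ sends each monomial $x^b$ to a scalar multiple
of $x^{b+a-b(j)}$, and it sends $x^{b(j)}$ to $x^a$. Hence $x^{b(j)}$ is the largest
monomial on which $\varphi\circ\delta_j$ is nonzero. The $l^r$ vectors $b(j)$ are
distinct, so the forms $\varphi\circ\delta_j$ are linearly independent. The form
$\varphi\circ\delta_j$ is concentrated in degree $|b(j)|\geq\nu-rl$.

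Since $j_i<q$, the operator $\delta_j$ is linear over $K[x_1^q,\ldots,x_r^q]$, so it
preserves $I^{[q]}$. Its order is less than $rl$, so it maps $h_i^{rl}P$ into
$h_iP$. Thus every $\varphi\circ\delta_j$ vanishes on
$I^{[q]}+(h_1^{rl},\ldots,h_c^{rl})$, which gives the bound.
\end{proof}

\section{Applications}

\begin{notation}\label{n2}
From now on $k$ is an arbitrary algebraically closed field of characteristic $0$.
A {\em local ring over $k$} is the local ring of a $k$-scheme of finite type at a
closed point. Given finitely many such rings, or graded rings, together with
ideals and maps, we choose a {\em spread}, that is, a model of the data over a
finitely generated $\Z$-algebra $A\subseteq k$. For a closed point $s\in\Spec A$,
the subscript $s$ denotes the fibre over $\overline{k(s)}$.

A real valued function $a(s)$ on closed points {\em converges} if there is a real
number $a$ with the following property: for every $\epsilon>0$, we have
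$|a(s)-a|<\epsilon$ at all closed points of some nonempty open subset of
$\Spec A$. For $A=\Z[1/M]$ this is convergence as $p\to\infty$.

Convergence of our invariants does not depend on the spread. Indeed, if
$A\subseteq A'$, then the image of any nonempty open subset $U'$ of $\Spec A'$
contains a nonempty open subset of $\Spec A$, whose closed points lift to closed
points of $U'$. So we enlarge and localize $A$ freely. In particular we may assume
that the rings and modules involved are flat over $A$, and that domains have
integral fibres.

For $n\geq 1$ we consider the following statement.
\begin{itemize}
\item[$({\rm T}_n)$] For every $k$, every standard graded hypersurface ring
$(R,\m)$ of dimension $n+1$ over $k$, and every homogeneous ideal
$I\subseteq\m$ of finite colength, $c^{I_s}(\m_s)$ converges.
\end{itemize}
\end{notation}

\begin{proposition}\label{transfer}
Assume $({\rm T}_n)$. Let $R$ be a standard graded domain of dimension $n+1$ over
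$k$, and $I\subseteq\m$ any homogeneous ideal. Then $f_{R_s,I_s}$ converges,
uniformly on bounded intervals.
\end{proposition}
\begin{proof}
Suppose first that $R=k[x_0,\ldots,x_n,z]/(h)$, with $h$ irreducible and monic in
$z$. Choose a spread for which every $h_s$ is irreducible, and write
$f_s=f_{R_s,I_s}$.

Let $A'=A[\lambda_1,\ldots,\lambda_n]$. Over $A'$, replace $x_i$ by
$x_i+\lambda_ix_0$, for $1\leq i\leq n$, in $h$ and in the generators of $I$. This is
a change of coordinates. So at every point of $\Spec A'$ above $s$, the new pair
has density function $f_s$. Let $\xi_s$ be the generic point of the fibre above $s$.
At $\xi_s$, the quotient of the new ring by $(x_1,\ldots,x_n)$ is
$$k(s)(\lambda)[x_0,z]/(h(x_0,\lambda_1x_0,\ldots,\lambda_nx_0,z)).$$
It is a domain, because $h(1,\lambda,z)$ is irreducible over $k(s)(\lambda)$ by
Gauss's lemma. Thus Proposition~\ref{formula} applies at $\xi_s$.

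Fix $t_0$ and $N$. Form $S$ and the ideals $I_B$ of Notation~\ref{n1} over $A'$, in
the new coordinates, for all $\kappa\leq T\leq Nt_0$ and all $B$. These are finitely
many ideals in one hypersurface ring. By $({\rm T}_n)$, applied over
$\overline{k(\lambda)}$, there is a nonempty open set $U'\subseteq\Spec A'$ such
that each of the thresholds $c^{I_B}(\n)$ varies by less than $1/2$ on the closed
points of $U'$. Let $U\subseteq\Spec A$ be the image of $U'$; it is open.

\vspace{5pt}
\noindent{\bf Claim}. For closed points $s,s'\in U$ and $\kappa\leq T\leq Nt_0$,
$$f_{s'}(T/N)\leq f_s(T/N)+C/N,$$
where $C$ is the constant of Proposition~\ref{formula}.

\noindent{\underline{Proof of the claim}}. By Proposition~\ref{formula} there is a
set $B$ with $c^{I_B}(\n)\leq T-1$ at $\xi_s$ and
\begin{equation}\label{e3}
D|B^+|/N^n\leq f_s(T/N)+C/N.
\end{equation}
Choose a power $q$ of the characteristic of $k(s)$, and an integer $m$, such that
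$(m+n+2)/q<T-1/2$ and $\n^m\subseteq I_B^{[q]}$ at $\xi_s$. On the fibre above $s$,
the degree $m$ part of $S/I_B^{[q]}$ is a finitely generated
$k(s)[\lambda]$-module which vanishes at the generic point. So it vanishes at some
closed point $\sigma\in U'$ above $s$. By Remark~\ref{r1}(2),
$c^{I_B}(\n)<T-1/2$ at $\sigma$.

Let $\sigma'\in U'$ be a closed point above $s'$. By the choice of $U'$, we have
$c^{I_B}(\n)<T$ at $\sigma'$. Lemma~\ref{upper}, which needs no integrality
hypothesis, now gives $f_{s'}(T/N)\leq D|B^+|/N^n$. Together with (\ref{e3}) this
is the claim.
\vspace{5pt}

The claim is symmetric in $s$ and $s'$. With Lemma~\ref{lip} it gives
$|f_s-f_{s'}|\leq C'/N$ on $[0,t_0]$ for all closed points $s,s'\in U$, where $C'$
depends only on $n$, $D$, $\mu$ and $t_0$. Since $N$ is arbitrary, Cauchy's
criterion shows that $f_s$ converges uniformly on $[0,t_0]$.

Now let $R$ be any standard graded domain, of multiplicity $D$. Choose a linear
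Noether normalization $k[x_0,\ldots,x_n]\subseteq R$, and a linear form $z$ which
generates the extension of fraction fields. Then $R'=k[x_0,\ldots,x_n,z]\subseteq R$
is a ring of the kind just treated, and $gR\subseteq R'$ for some nonzero
homogeneous $g$, of degree $b$ say. Let $I=(g_1,\ldots,g_\mu)$, with the $g_i$
homogeneous, and put $I'=(gg_1,\ldots,gg_\mu)R'$. For a suitable spread, in every
fibre we have $R'_s\subseteq R_s$, $g\neq 0$ and
$$g^{q+1}I_s^{[q]}\subseteq (I'_s)^{[q]}\subseteq g^qI_s^{[q]}.$$
Comparing the dimensions of graded pieces, and using Remark~\ref{r1}(1), we get
$$\frac{Dt^n}{n!}-f_{R_s,I_s}(t)=\frac{D(t+b)^n}{n!}-f_{R'_s,I'_s}(t+b).$$
So the assertion for $(R,I)$ follows from the one for $(R',I')$.
\end{proof}

\begin{cor}\label{local}
Suppose that the conclusion of Proposition~\ref{transfer} holds in dimension
$n+1$. Then $e_{HK}(I_s)$ converges for every ideal $I$ of finite colength in an
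$n$-dimensional local ring over $k$.
\end{cor}
\begin{proof}
A prime filtration of the ring spreads out, and the Hilbert--Kunz multiplicity is
additive along it, factors of smaller dimension contributing $0$ (see [M]). So we
may assume that the ring is $\sO_{X,x}$, where $X$ is an integral projective variety
of dimension $n$, and that $I$ is a proper ideal.

Let $R$ be the homogeneous coordinate ring of $X$ and $D$ its degree. Choose a
linear Noether normalization $P=k[x_0,\ldots,x_n]\subseteq R$ such that
$x_1,\ldots,x_n$ vanish at $x$. Then $x$ lies in the affine chart with coordinate
ring $R^\circ=R/(x_0-1)$, and we regard $I$ as an ideal of $R^\circ$, primary to the
maximal ideal of $x$. Choose a homogeneous ideal $J\subseteq R$ and an integer $a$
such that $JR^\circ=I$, the ideal $J$ is generated in degrees at most $a$, and
$J\supseteq\fq=(x_1^a,\ldots,x_n^a)$. It suffices to show that, for a suitable spread,
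\begin{equation}\label{e4}
e_{HK}(I_s)=f_{R_s,J_s}(t)\qquad\mbox{for}\quad t>(n+1)a.
\end{equation}

We work in one fibre, drop the subscript $s$, and put $m=\lfloor tq\rfloor$. The
ring $R/\fq^{[q]}$ is generated, as a module over the polynomial ring in $x_0$, in
degrees at most $naq+O(1)$. Hence each of its graded pieces of larger degree maps
onto $R^\circ/\fq^{[q]}R^\circ$. For large $q$ this applies to all degrees at least
$m-aq$. Therefore the map
$$\pi:(R/\fq^{[q]})_m\longrightarrow R^\circ/\fq^{[q]}R^\circ$$
is surjective, and it carries $(J^{[q]}/\fq^{[q]})_m$ onto
$I^{[q]}/\fq^{[q]}R^\circ$. It follows that
$$0\leq\dim(R/J^{[q]})_m-\dim R^\circ/I^{[q]}\leq\dim\ker\pi.$$

Now $R$ contains a graded free $P$-module of rank $D$ with torsion quotient. So the
source of $\pi$ has dimension at most $D(aq)^n+O(q^{n-1})$. On the other hand,
$R^\circ$ is finite of rank $D$ over the polynomial ring in $x_1,\ldots,x_n$. The
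colength of a parameter ideal is at least its multiplicity, so the target of $\pi$
has dimension at least $D(aq)^n$. Thus $\dim\ker\pi=O(q^{n-1})$, and (\ref{e4})
follows.
\end{proof}

\begin{proposition}\label{converse}
Suppose that $e_{HK}(\fa_s)$ converges for every ideal $\fa$ of finite colength in
every complete intersection local ring over $k$. Then $c^{I_s}(\m_s)$ converges for
every standard graded $k$-algebra $(R,\m)$ and every homogeneous ideal
$I\subseteq\m$ of finite colength.
\end{proposition}
\begin{proof}
Write $R=P/(h_1,\ldots,h_c)$, where $P=k[x_1,\ldots,x_r]$, $r\geq 1$, and $h_i$ is
homogeneous of degree $d_i\geq 1$. Put $d=\sum d_i$. We also write $I$ for the
preimage of $I$ in $P$. Let $c_s=c^{I_s}(\m_s)$, computed in $R_s$. These numbers
are bounded, by Remark~\ref{r1}(2), since a fixed power of $\m$ lies in $I$.

For integers $N,T\geq 1$ consider the complete intersection
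$$Q=k[y_1,\ldots,y_r,w_1,\ldots,w_c]/
(w_i^N-h_i(y_1^N,\ldots,y_r^N)\mid 1\leq i\leq c),$$
graded by $\deg y_j=1$ and $\deg w_i=d_i$. Through $x_j=y_j^N$ it is free over $P$,
on the monomials with all exponents less than $N$. In particular it has dimension
$r$. Put
$$\fa=IQ+(w_1,\ldots,w_c),\qquad \fb=\fa+(y_1,\ldots,y_r)^T.$$
By hypothesis, the function
$$G(s)=e_{HK}(\fa_s)-e_{HK}(\fb_s)=\lim_q\ q^{-r}\dim\fb_s^{[q]}/\fa_s^{[q]}$$
converges.

\vspace{5pt}
\noindent{\bf Claim}. If $Nc_s<T-d$, then $G(s)=0$. If $Nc_s>T+r+1$, then
$G(s)\geq(rN)^{-r}$.

\noindent{\underline{Proof of the claim}}. We drop the subscript $s$ from the rings,
and let $\nu$ be the top nonzero degree of $R/I^{[q]}R$. The ring
$Q/(I^{[q]}Q+(w_1,\ldots,w_c))$ vanishes in degrees above $N(\nu+r)$. Filter
$Q/\fa^{[q]}$ by the powers of $(w_1,\ldots,w_c)$. Since $w_i^q\in\fa^{[q]}$, we see
that it vanishes in degrees above $N(\nu+r)+dq$. The module $\fb^{[q]}/\fa^{[q]}$ is
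generated in degree $Tq$. So if $Nc_s<T-d$, it is zero for large $q$.

Suppose now that $Nc_s>T+r+1$, and let $l=\lfloor q/(rN)\rfloor$. For large $q$ we have
$N(\nu-rl)\geq(T+r)q$, and hence
$$P_{\geq\nu-rl}\subseteq(y_1,\ldots,y_r)^{(T+r)q}\subseteq\fb^{[q]}.$$
The $P$-linear projection $Q\to P$ onto the basis element $1$ maps $w_i^qQ$ into
$h_i^{\lceil q/N\rceil}P$. Hence
$$\fa^{[q]}\cap P\subseteq I^{[q]}+(h_1^{rl},\ldots,h_c^{rl}).$$
By Lemma~\ref{bernstein}, the image of $P_{\geq\nu-rl}$ in $\fb^{[q]}/\fa^{[q]}$ has
dimension at least $l^r$. The claim follows.
\vspace{5pt}

If the bounded function $c_s$ does not converge, there are real numbers $0<a<b$
such that $c_s<a$ on a dense set of closed points and $c_s>b$ on another dense set.
For large $N$ there is an integer $T$ with $Na+d<T<Nb-r-1$. Then $G$ vanishes on the
first set and is at least $(rN)^{-r}$ on the second, which contradicts its
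convergence.
\end{proof}

Recall that if $R$ is a reduced $F$-finite local ring of dimension $n$ with perfect
residue field, its {\em $F$-signature} is $\sig(R)=\lim_q a_q/q^n$, where $a_q$ is
the largest rank of a free direct summand of $R^{1/q}$. The limit exists by [Tu].

\begin{thm}\label{main}
The following statements, each taken for all $k$, are equivalent.
\begin{enumerate}
\item $({\rm T}_n)$ holds for every $n\geq 1$.
\item $c^{I_s}(\m_s)$ converges for every standard graded $k$-algebra and every
homogeneous ideal $I\subseteq\m$ of finite colength.
\item $f_{R_s,I_s}$ converges, uniformly on bounded intervals, for every standard
graded domain $R$ of dimension at least $2$ and every homogeneous ideal
$I\subseteq\m$.
\item $e_{HK}(I_s)$ converges for every ideal $I$ of finite colength in a local ring
over $k$.
\end{enumerate}
Moreover, for each fixed $n$, the statement $({\rm T}_n)$ implies that $\sig(R_s)$
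converges for every $n$-dimensional klt local ring $R$ over $k$.
\end{thm}
\begin{proof}
The implications $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)$ are
Proposition~\ref{transfer}, Corollary~\ref{local} and Proposition~\ref{converse};
in dimension $0$ statement (4) is trivial. Clearly $(2)\Rightarrow(1)$.

Let $R$ be klt, with canonical class of order $r$. Its index one cover $(R',\m')$ is
a normal local domain, finite of degree $r$ over $R$ and \'etale in codimension one,
with the same residue field. It is klt with trivial canonical class, and hence
Gorenstein ([KM], Section~5.2). For a suitable spread, $R'_s$ is a normal Gorenstein
local domain, of degree $r$ over $R_s$ and \'etale in codimension one, and $R_s$ is
strongly $F$-regular by [H]. For such an extension the transformation rule of [CST]
states that
$$\sig(R'_s)=r\,\sig(R_s).$$
Choose a parameter ideal $\fq\subseteq R'$ and an element $u$ generating the socle
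of $R'/\fq$. After localizing $A$, these properties hold in every fibre. The formula
of [HL] for Gorenstein rings then gives
$$\sig(R'_s)=e_{HK}(\fq_s)-e_{HK}((\fq+uR')_s).$$
Under $({\rm T}_n)$ both terms converge, by Proposition~\ref{transfer} and
Corollary~\ref{local}.
\end{proof}

The theorem has a geometric form. Following Arapura [A], a vector bundle $V$ on a
projective scheme $X$ in characteristic $p$ is {\em $F$-ample} if, for every vector
bundle $W$, we have $H^i(X,F^{e*}V\otimes W)=0$ for $i>0$ and all large $e$.

\begin{cor}\label{ample}
Suppose that $\sig(R_s)$ fails to converge for some klt local ring of dimension
$n$. Then there is a vector bundle $V$ on a projective hypersurface of dimension $n$,
in characteristic $0$, such that $V_s$ is $F$-ample for a dense set of closed points
$s$, and is not $F$-ample for another dense set.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, $c_s=c^{I_s}(\m_s)$ fails to converge for some ideal $I$ in a
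graded hypersurface ring $R$ of dimension $n+1$. Replacing $(R,I)$ by $(S,IS)$, as
in Notation~\ref{n1}, multiplies $c_s$ by $N$. So we may assume that, for some
integer $T$, each of the conditions $c_s<T$ and $c_s>T$ holds on a dense set.

Discard the generators of $I$ of degree at least $T$. This does not change
$I_s^{[q]}$ in degrees less than $Tq$. Hence, where $c_s<T$, the new ideal has finite
colength and the same threshold. It therefore has finite colength over a nonempty
open subset of $\Spec A$, and there the thresholds have not decreased. So we may
assume that the generators of $I$ have degrees $d_i<T$.

On $X={\rm Proj}\,R$ define $V$ by the exact sequence
$$0\longrightarrow V\longrightarrow\bigoplus_i\sO_X(T-d_i)\longrightarrow\sO_X(T)
\longrightarrow 0.$$
For fixed $s$ and $j\in\Z$, and large $q=p^e$, Serre vanishing gives
$$H^1(X_s,(F^{e*}V_s)(j))=(R_s/I_s^{[q]})_{Tq+j},$$
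and the higher cohomology groups vanish. If $c_s>T$, this $H^1$ is nonzero, so $V_s$
is not $F$-ample. If $c_s<T$, it is zero. Resolving a given bundle $W$ on the left by
sums of line bundles $\sO(j)$, we then see that $V_s$ is $F$-ample.
\end{proof}

\begin{remark}
Thus the limit $F$-signature of every klt singularity exists as soon as
$F$-ampleness is an open condition on the closed points of $\Spec A$. For line
bundles this is the openness of ampleness. We do not know whether it holds for the
syzygy bundles which occur above.
\end{remark}

\begin{remark}
The exact value of $c^{I_p}(\m_p)$ can depend on the congruence class of $p$, as the
plane trinomial curves of [TW] show. So can membership in the tight closure of an
ideal [BK]. Neither phenomenon affects Proposition~\ref{transfer}.
Lemma~\ref{lower} produces a threshold at most $T-1$, while Lemma~\ref{upper} needs
only a threshold less than $T$, and this gap absorbs any variation which tends to
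$0$ with $1/p$.
\end{remark}

\end{document}
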